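\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\PB}{PB}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\Z}{\mathbb Z}

\title{Least entropy of pure surface braids and of the Torelli group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the smallest positive entropy of a pure surface braid, of an element of the Torelli group, and of an element of a congruence subgroup of level $m\ge 3$. Apart from cases of low complexity, the answer for all three is $\log\frac{3+\sqrt5}{2}$, whatever the genus, the number of strands and the level. It is attained by the monodromy of the Borromean rings. The lower bound holds on every surface.
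\end{abstract}

\section{Introduction}

Let $S=S_{g,n}$ be an oriented surface of genus $g$ with $n\ge0$ punctures and negative Euler characteristic. Filling in the punctures gives the closed surface $S_g$. Let $\PMod(S)$ be the group of mapping classes fixing every puncture, and for $m\ge3$ set
\[\Gamma_m(S)=\{f\in\PMod(S)\mid f\text{ acts trivially on }H_1(S_g;\Z/m\Z)\}.\]
For $n=0$ this is the {\bf level $m$ congruence subgroup} $\Mod(S_g)[m]$, which contains the {\bf Torelli group} $\mathcal I(S_g)$. For $n\ge1$ it contains the {\bf pure surface braid group} $\PB_n(S_g)$, the kernel of $\PMod(S)\to\Mod(S_g)$.

The {\bf entropy} $h(f)$ of a mapping class is the logarithm of the largest dilatation of a pseudo-Anosov component of $f$, and is zero if there is no such component. For a subgroup $H$ let
\[L_+(H)=\inf\{h(f)\mid f\in H,\ h(f)>0\},\]
and let $L(H)\ge L_+(H)$ be the same infimum taken over pseudo-Anosov elements only. A {\bf multitwist} is a product of powers, of any signs, of Dehn twists about disjoint curves. Put
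\[\lambda_0=\frac{3+\sqrt5}{2},\qquad \log\lambda_0=0.9624\ldots\]

\begin{mainthm*}
Let $m\ge3$. Every $f\in\Gamma_m(S_{g,n})$ is either a multitwist or satisfies $h(f)\ge\log\lambda_0$. Moreover,
\begin{align*}
L_+(\PB_n(S_g))&=\log\lambda_0 &&\text{for all $g\ge2$ and $n\ge2$},\\
L_+(\mathcal I(S_g))=L_+(\Mod(S_g)[m])&=\log\lambda_0 &&\text{for all $g\ge4$}.
\end{align*}
\end{mainthm*}

A braid of least entropy is obtained by pushing two points, one after the other, along two simple loops that cross once. On the subsurface where it is supported, this is the monodromy of the Borromean rings; see Theorem \ref{thm:upper}.

Penner \cite{penner} showed that $L(\Mod(S_g))$ tends to $0$ as $g$ grows. That the subgroups above have a lower bound independent of the surface was proved by Farb--Leininger--Margalit \cite{FLM} and by Loving \cite{loving}, whose proof uses work of Agol--Leininger--Margalit \cite{ALM}.

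\begin{thm}[Farb--Leininger--Margalit]
If $g\ge2$ and $m\ge3$, then $L(\mathcal I(S_g))$ and $L(\Mod(S_g)[m])$ lie between $.197$ and $4.127$.
\end{thm}

\begin{thm}[Loving]
If $g\ge2$ and $n\ge1$, then $L(\PB_n(S_g))\ge.000155$. For fixed $n$ it tends to infinity with $g$, and for $n\ge 2g$ it is bounded above by a universal constant.
\end{thm}

For $g\geq 3$, the normal generation theorem of Lanier--Margalit \cite{LM} raises $.197$ to $\log\sqrt2$. In genus zero, Song \cite{song} bounded the positive entropies of pure braids below by $\log(2+\sqrt5)$, which is better than our bound for that case. The Main Theorem replaces $.197$, $\log\sqrt2$ and $.000155$ by one constant and identifies it as the exact gap in the entropy spectrum of these groups. Our minimizers are pseudo-Anosov on $S_{1,3}$ but reducible on larger surfaces. So we bound $L(\mathcal I(S_g))$ and $L(\PB_n(S_g))$, but we do not determine them.

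There is a dynamical consequence. Crossing trajectories are known to force entropy; see Llibre--MacKay \cite{LlM}, Dowdall \cite{dowdall}, Le Calvez--Tal \cite{LCT} and Chor--Meiwes \cite{CM}. For fixed points we obtain the optimal amount.

\begin{cor}\label{cor:dynamics}
Let $F$ be a homeomorphism of $S_g$, $g\ge2$, isotopic to the identity. Suppose that the loops traced by two fixed points during the isotopy have positive geometric intersection number. Then $F$ has topological entropy at least $\log\lambda_0$, and equality occurs in every genus.
\end{cor}

\subsection*{Outline of the Paper}
Section \ref{sec:prelim} collects background, and Section \ref{sec:upper} constructs the minimizer. In Section \ref{sec:size} we take a smallest counterexample to the lower bound and choose a curve $\gamma$ minimizing the product of its two transverse measures. Surgery shows that $\gamma$ meets $f\gamma$ and $f^2\gamma$ at most four times each. The surgery idea, and the plan of the closed case in Section \ref{sec:closed}, come from \cite{FLM}, where a shortest curve in a flat metric is used. The product is familiar from Lagrange spectra of translation surfaces \cite{HMU}. When there are punctures, surgery can produce peripheral curves and no longer suffices. We then use that filling in any puncture turns $f$ into a multitwist. Section \ref{sec:push} treats the case where this multitwist fixes $\gamma$, and Section \ref{sec:rest} treats the remaining cases. An appendix proves the estimate on multitwists used in both.

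\section{Preliminaries}\label{sec:prelim}

Curves are simple, closed and essential unless we say otherwise, and are represented by geodesics for a complete hyperbolic metric of finite area. A {\bf face} of a pair of curves is a component of the complement of their union. For a puncture $p$ we write $S^p$ for $S$ with $p$ filled in, and $\bar\delta$ for the image of a curve $\delta$ in $S^p$. See \cite{FM, FLP} for background.

\subsection{Entropy and Purity}

The number $h(f)$ is the least topological entropy of a homeomorphism of $S_g$ representing $f$. It does not increase when a puncture is filled in, and it is unchanged on lifting to a finite cover.

\begin{thm}[Ivanov {\cite[Corollary 1.8]{ivanov}}]\label{thm:ivanov}
For $f\in\Gamma_m(S)$ there is a multicurve $C$ such that $f$ preserves each component of $C$ and of $S\setminus C$, and induces the identity or a pseudo-Anosov class on each component of $S\setminus C$.
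\end{thm}

The punctured case follows from the closed one by replacing each puncture with a one-holed torus, on which we extend $f$ by the identity. In particular, elements of $\Gamma_m(S)$ of entropy zero are multitwists. The {\bf twist curves} of a multitwist are those with nonzero exponent; they depend only on the mapping class.

The restriction of $f$ to a component $X$ of $S\setminus C$ lies in $\Gamma_m(X)$. Indeed $\langle fx,y\rangle\equiv\langle x,y\rangle \pmod m$ for $x,y\in H_1(X)$, and the intersection form is unimodular once $X$ is filled in.

\subsection{Curves and Homology}

\begin{lemma}\label{lem:homology}
Let $m\ge3$, and take homology classes in $S_g$.
\begin{enumerate}[(a)]
\item If $f\in\Gamma_m(S)$ and $X\subset S$ is a subsurface, then $X\setminus f(X)$ contains no puncture and has no genus.
\item Let $B,C$ be distinct boundary components of a connected subsurface $N$, with the boundary orientation. If $[B]\equiv[C]\pmod m$, then both separate $S_g$.
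\item Disjoint oriented nonseparating curves that are congruent mod $m$ are homologous.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Punctures are fixed. If $x,y\subset X\setminus f(X)$ meet once, then $\langle fx,y\rangle=0$ is not congruent to $\langle x,y\rangle$.

(b) If $B$ is nonseparating, some loop leaves $N$ through $B$ and reenters through another boundary component. It pairs to $1$ with $B$, and to $0$ or $-1$ with $C$, a contradiction. The same applies to $C$.

(c) Their union separates, since otherwise a loop meets one of them once and misses the other. So the classes agree up to sign, and the sign is positive because they are primitive and $m\ge3$.
\end{proof}

\subsection{Trees of Curves}

Let $\alpha$ be a curve in $S^p$. Let $T_\alpha$ be the graph whose vertices are the curves $\sigma$ in $S$ with $\bar\sigma$ isotopic to $\alpha$, and whose edges join disjoint curves. The ends of an edge cobound an annulus whose only puncture is $p$.

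\begin{thm}[Kent--Leininger--Schleimer \cite{KLS}]
The graph $T_\alpha$ is a tree.
\end{thm}

If a pseudo-Anosov $f$ fixes $\alpha$ after $p$ is filled in, then it acts on $T_\alpha$ without a fixed point. Hence it translates along an axis.

\begin{lemma}\label{lem:tree}
Vertices $\sigma,\sigma'$ of $T_\alpha$ are at distance at most $1+i(\sigma,\sigma')/2$. If $\delta$ is a curve in $S$ that is not a vertex, then the vertices disjoint from $\delta$ span a subtree $T(\delta)$, and the annulus of each edge of $T(\delta)$ misses $\delta$.
\end{lemma}

\begin{proof}
If $\sigma$ and $\sigma'$ cross, they have a bigon face whose only puncture is $p$. Pushing $\sigma$ across it gives an adjacent vertex with at least two fewer crossings. A curve missing $\sigma\cup\sigma'$ misses this bigon, and hence misses the new vertex. Finally, a curve inside the annulus of an edge is one of its ends.
\end{proof}

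\section{The Upper Bound}\label{sec:upper}

We write $P_c$ for the push of a puncture along a loop $c$. On a torus with punctures $p,q,r$, let $c$ and $d$ be simple loops, based at $p$ and $q$, which cross once. Put $\beta_k=P_cP_d^{\,k}$. The configuration is unique up to a possibly orientation reversing homeomorphism, even when the loops are oriented. The mapping torus of $\beta_1$ is the complement of three disjoint coordinate circles in the $3$-torus, that is, the Borromean rings complement. The following computation is probably known, but we include it.

\begin{thm}\label{thm:upper}
The class $\beta_1$ is pseudo-Anosov with dilatation $\lambda_0$, and $h(\beta_k)\ge\log\lambda_0$ for all $k\ne0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\omega=e^{2\pi i/3}$, $E=\mathbb C/\Z[\omega]$ and $v=1/(1-\omega)$. The fixed points of multiplication by $\omega$ on $E$ lift to the lattice $v\Z[\omega]$, which is the vertex set of a tiling by equilateral triangles. The quotient $Q=E/\langle\omega\rangle$ is the double of one triangle. For generic $z$ consider the three points
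\[z_j(t)=\omega^j(z+tv)-tv,\qquad j=0,1,2,\quad 0\le t\le1.\]
They never collide, and their displacements are $0$, $-1$ and $\omega^2$. So one point rests while the other two run along closed geodesics that cross once. Up to conjugacy this braid is $\beta_1$.

Choose an isotopy $\phi_t$ of $E$ that commutes with $\omega$ and carries $z$ along $z+tv$. Then $\phi_1-v$ represents the braid and commutes with $\omega$. It descends to $Q$, where it permutes the three cone points and fixes the image of $z$.

Mapping classes of a four-times marked sphere that fix one marked point form the group $\PSL(2,\Z)$. A class is read off from the path of that point, whose cutting sequence with the two triangles of $Q$ is the cutting sequence with the Farey tessellation. Our path crosses two triangles per period, turning once left and once right. The class is therefore conjugate to $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, which is pseudo-Anosov with dilatation $\lambda_0$. Its $1$-prongs at the cone points lift to $3$-prongs. So the lift is pseudo-Anosov on the torus punctured only at the $z_j(0)$.

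For general $k$, pass to the $|k|$-fold cyclic cover that unwraps $d$ and to which $c$ lifts. The braid $\beta_k$ lifts to a pure braid there. Forgetting all but one lift of each puncture leaves $\beta_{\pm1}$.
\end{proof}

For $g,n\ge2$, take two simple loops in $S_{g,n}$ that are based at different punctures and cross once. The product of the two pushes lies in $\PB_n(S_g)$ and restricts to $\beta_1$ on a neighborhood of the loops. For $g\ge4$, replace the three punctures of $\beta_1$ by one-holed surfaces of positive genus and extend by the identity. The result lies in $\mathcal I(S_g)$. Both classes have entropy $\log\lambda_0$, so it remains to prove the lower bound.

\section{A Curve of Least Size}\label{sec:size}

Suppose that the lower bound fails for some $m$. Choose $S$ with $3g+n$ minimal such that some $f\in\Gamma_m(S)$ has $0<h(f)<\log\lambda_0$. By Theorem \ref{thm:ivanov} and minimality, $f$ is pseudo-Anosov. Its dilatation $\lambda$ satisfies
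\begin{equation}\label{eq:small}
\lambda+\lambda^{-1}<3,\qquad \lambda^{1/2}+\lambda^{-1/2}<\sqrt5 .
\end{equation}
Dilatations on $S_{0,4}$ and $S_{1,1}$ are eigenvalues of hyperbolic elements of $\mathrm{SL}(2,\Z)$, so $S$ is neither of these. Thus each $S^p$ is hyperbolic and contains curves. By minimality, {\em for every puncture $p$ the class $\tau_p$ induced by $f$ on $S^p$ is a multitwist}. We keep this counterexample for the rest of the proof.

Let $w$ and $w^*$ be the transverse measures of the invariant geodesic laminations, named so that $w(f\delta)=\lambda w(\delta)$ and $w^*(f\delta)=\lambda^{-1}w^*(\delta)$. Geodesics minimize both measures in their homotopy classes. The {\bf size} of a closed geodesic is
\[|\delta|=\sqrt{w(\delta)\,w^*(\delta)}.\]
Size is $f$-invariant, and every $f$-orbit contains a curve with $\lambda^{-1}\le w/w^*\le\lambda$. Only finitely many curves have $w+w^*$ below a given bound. So size has a positive minimum on curves, and we scale so that it equals $1$. Fix a curve $\gamma$ of size $1$, orient it, and write $\gamma_k=f^k\gamma$.

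\begin{lemma}\label{lem:nonsimple}
Every closed geodesic, simple or not, has size at least $1$.
\end{lemma}

\begin{proof}
Given $\delta$, take a closed geodesic of least hyperbolic length among those with $w\le w(\delta)$ and $w^*\le w^*(\delta)$. It is primitive, and we claim that it is simple. Otherwise write it as $xy$ at a self-crossing. The classes $x$, $y$, $xy^{-1}$ have representatives with corners and with no more length or measure, so none of them is hyperbolic. Then $x$ and $y$ are noncommuting parabolics and $xy^{-1}$ is parabolic. Such a pair generates the group of a thrice-punctured sphere, which cannot cover $S$.
\end{proof}

A {\bf bicorn} of two curves is a closed path made of one arc of each, joining two distinct crossings. It need not be simple. It is never null-homotopic, since both arcs are geodesic.

If the two crossings have the same sign, the bicorn is not peripheral either. Indeed, a lift of the second curve then crosses a lift of the first curve, and its translate by the bicorn, in the same direction. These two lines have no common endpoint. So the deck transformation maps a closed interval of the circle at infinity into its interior, and is hyperbolic.

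\begin{lemma}\label{lem:packing}
Let $\delta$ be a curve, let $k\ge1$, and put $L=\frac12|\delta|(\lambda^{k/2}+\lambda^{-k/2})$.
\begin{enumerate}[(a)]
\item Nonperipheral bicorns of $\delta$ and $f^k\delta$ that have no segment in common have total size at most $2L$.
\item If $S$ is closed, then $i(\delta,f^k\delta)\le2L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x>0$ so that the measure $\ell=\frac12(xw+x^{-1}w^*)$ gives both $\delta$ and $f^k\delta$ length $L$. By the inequality of arithmetic and geometric means, the $\ell$-length of a closed path is at least the size of its homotopy class. This proves (a).

For (b), parametrize both curves by $\ell$, so that each crossing is a point of the torus $(\mathbb R/L\Z)^2$. All bicorns have length at least $1$, so these points are at taxicab distance at least $1$ from one another. As $L\ge1$, the open taxicab balls of radius $\frac12$ about them are embedded and disjoint. Each has area $\frac12$.
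\end{proof}

\begin{lemma}\label{lem:four}
Let $k\in\{1,2\}$. Then $i(\gamma_0,\gamma_k)\in\{0,2,4\}$. If it equals $4$, the crossings split into two pairs, each having opposite signs and joined by a peripheral bicorn.
\end{lemma}

\begin{proof}
Any three crossings cut each curve into three arcs, and these pair up into three bicorns. Here $2L<3$ by \eqref{eq:small}, so one of the bicorns is peripheral by Lemmas \ref{lem:nonsimple} and \ref{lem:packing}. Hence there are at most two crossings of each sign. The algebraic intersection number is divisible by $m$, so it is zero.

Suppose there are four crossings. Applying the above to each triple shows that every crossing is joined by a peripheral bicorn to one of opposite sign. A subgraph of $K_{2,2}$ that meets every vertex contains a perfect matching.
\end{proof}

\section{Closed Surfaces}\label{sec:closed}

\begin{prop}\label{prop:closed}
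The surface $S$ is not closed.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:closed}]
Suppose that it is. First let $\delta$ be any oriented curve with $i(\delta,f^k\delta)=2$. The crossings have opposite signs, so a neighborhood of the two curves is a four-holed sphere. Let $s$ be its boundary component lying to the left of $\delta$ and to the right of $f^k\delta$, and let $s'$ be the one with the sides reversed. With the boundary orientations, $[s]-[s']=\pm([\delta]-[f^k\delta])$. By Lemma \ref{lem:homology}(b), $s$ and $s'$ are separating, and they bound faces of positive genus. They are bicorns with no segment in common.

Next we show that every separating curve $s$ has $|s|\ge\frac32$. Apply Lemma \ref{lem:homology}(a) to both sides of $s$. It shows that $i(s,fs)\ne0$ and, by the previous paragraph, that $i(s,fs)\ne2$. If $|s|<\frac32$, then Lemma \ref{lem:packing} applies with $k=1$ and $L<3\sqrt5/4$, and gives $i(s,fs)<6$. So there are exactly four crossings. Their signs alternate along both curves, so they occur in the same cyclic order up to reversal. The eight arcs then form four bicorns. This gives $4\le2L<3\sqrt5/2$, which is false.

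Therefore $\gamma$ is nonseparating. If $i(\gamma_0,\gamma_k)=2$ for $k=1$ or $2$, then the first paragraph and Lemma \ref{lem:packing}(a) give separating curves with $|s|+|s'|<3$, which we have just excluded. By Lemma \ref{lem:four}, the distinct curves $\gamma_0,\gamma_1,\gamma_2$ are disjoint. They are homologous by Lemma \ref{lem:homology}(c).

Let $Y$ be the component of $S\setminus(\gamma_0\cup\gamma_1)$ that does not contain $\gamma_2$. Then $f(Y)$ is the component of $S\setminus(\gamma_1\cup\gamma_2)$ on the other side of $\gamma_1$, so it misses $Y$. Since $Y$ has positive genus, this contradicts Lemma \ref{lem:homology}(a).
\end{proof}

\section{Pushing a Point Across a Curve}\label{sec:push}

Fix a puncture $p$. Let $\alpha\subset S^p$ pass through $p$ and be either a curve or, if $S^p$ is a punctured torus, a nonseparating simple loop based at a puncture. Let $Y$ be a regular neighborhood of $\alpha$, which is an annulus or an ideal bigon, and let $Z$ be its complement. Let $c$ be a simple loop based at $p$ that meets $Y$ in a single arc from one side to the other. We also regard $c$ as an arc in $Z$. When counting intersections of arcs in $Z$, endpoints may slide along the sides.

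\begin{prop}\label{prop:push}
Suppose that $f=P_c\psi$, where $\psi$ is the identity on $Y$. Let $i_k$ be the intersection number of the arcs $c$ and $\psi^kc$ in $Z$. Then
\[\lambda^3\ge2i_1\lambda+2i_2 .\]
In particular, we cannot have both $i_1\ge2$ and $i_2\ge4$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:push}]
Name the sides $\alpha_0,\alpha_1$ of $Y$ so that $P_c\alpha_0=\alpha_1$. Let $Y_k=f^kY$, with geodesic sides $\alpha_k=f^k\alpha_0$ and $\alpha_{k+1}$. Since $Y_1=P_cY$, the surfaces $Y_k$ and $Y_{k+1}$ lie on opposite sides of $\alpha_{k+1}$, and otherwise overlap in a single bigon containing $p$. This bigon is bounded by an arc of $\alpha_k$ and an arc of $\alpha_{k+2}$.

Cutting $S^p$ along any $\alpha_k$ gives a copy of $Z$. Follow a path in $Y_k$ from $\alpha_{k+1}$ to $p$, and then a path in $Y_{k+1}$ from $p$ back to $\alpha_{k+1}$. This gives an arc of $Z$ in the class $c_k=\psi^kc$.

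Consider the lamination that carries $w$. Each of its arcs in $Y_k$ either joins the two sides, or returns to one side after going around $p$. Returning arcs cannot occur at both sides. As $w(\alpha_{k+1})=\lambda w(\alpha_k)$, they occur at $\alpha_{k+1}$. We call them the {\bf tips} of $Y_k$. Their total weight is
\[b_k=\tfrac12\big(w(\alpha_{k+1})-w(\alpha_k)\big)=\lambda^kb_0>0 .\]
Every leaf that enters $Y_k$ through $\alpha_k$ leaves through $\alpha_{k+1}$. A tip of $Y_k$ crosses $\alpha_{k+2}$ exactly twice, so it has two subarcs outside $Y_{k+1}$, each in the class $c_k$.

Cut $S$ along $\alpha_0$. We have two disjoint families of leaf arcs in the cut surface. The first consists of the tips of $Y_{-1}$. It has weight $b_{-1}$, and each of its arcs has two subarcs outside $Y_0$ in the class $c_{-1}$. For the second, take the two subarcs outside $Y_{-1}$ of each tip of $Y_{-2}$. Each runs from $\alpha_0$ to $\alpha_{-1}$, where it enters $Y_{-1}$ and so continues to $\alpha_0$. This family has weight $2b_{-2}$, and its arcs are in the class $c_{-2}$ once $p$ is filled in.

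There is a path in $Y_1$ from $p$ to $\alpha_1$ that crosses each tip once and meets no other leaf. Straighten it to a geodesic ray $\eta$, so that $w(\eta)\le b_1$. The ray crosses $\alpha_0$ once. Its initial part runs in $Y_0$ from $p$ to $\alpha_0$, so it crosses every tip of $Y_0$. Its remaining part $\eta'$ lies outside $Y_0$, is in the class $c_0$, and has $w(\eta')\le b_1-b_0$.

Continue $\eta'$ from $\alpha_1$ across $Y_0$ to $\alpha_0$, crossing only tips, each at most once. The resulting arc $\hat c$ is in the class $c_0$ and has $w(\hat c)\le b_1$. It meets each arc of the first family at least $2i_1$ times and each arc of the second at least $i_2$ times. Hence
\[b_1\ge2i_1b_{-1}+2i_2b_{-2},\]
and dividing by $b_{-2}$ gives the inequality. For the last statement, the convex function $x^3-4x-8$ is negative at $1$ and at $\lambda_0$, where it equals $4\lambda_0-11$.
\end{proof}

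\begin{prop}\label{prop:fixed}
There is no puncture $p$ for which $\bar\gamma$ is essential in $S^p$ and fixed by $\tau_p$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
Suppose there is. In $T_{\bar\gamma}$, the distance from $\gamma_0$ to $\gamma_2$ is twice the sum of the translation length of $f$ and the distance from $\gamma_0$ to the axis. By Lemmas \ref{lem:tree} and \ref{lem:four} it is at most $3$. So $\gamma_0$ and $\gamma_1$ are adjacent, and cobound an annulus $Y$ whose only puncture is $p$. Since $\tau_p$ preserves the orientation of $\bar\gamma$, the annuli $Y$ and $fY$ lie on opposite sides of $\gamma_1$.

The arcs of $\gamma_2\cap Y$ are parallel and separate $p$ from $\gamma_1$ in $Y$. Their number is odd, because a path in $Y$ from $\gamma_1$ to $p$ starts outside $fY$ and ends inside. As $i(\gamma_0,\gamma_2)\le4$, there is just one. So we can form a simple loop $c$ from an arc in $Y$ and an arc in $fY$, both joining $p$ to $\gamma_1$. With the appropriate orientation, $P_c$ takes $\gamma_0$ to $\gamma_1$ and $\gamma_1$ to $\gamma_2$. Then $\psi=P_c^{-1}f$ preserves $Y$ and induces $\tau_p$, so it is a multitwist supported outside $Y$. We are in the setting of Proposition \ref{prop:push}.

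Let $B$ be the set of twist curves of $\psi$ other than $\gamma_0$ and $\gamma_1$, placed in minimal position with $c$. If $c$ crosses some curve of $B$ more than once, then Theorem \ref{thm:twist}, applied to $\psi$ and $\psi^2$, gives $i_1\ge2$ and $i_2\ge4$. This is impossible. A curve of $B$ missed by $c$ would be fixed by $f$. So $c$ crosses each curve of $B$ exactly once.

A regular neighborhood of $c\cup Y\cup B$ has genus one and supports $f$. Each of its boundary components therefore bounds a disk with at most one puncture. Thus $S^p$ is a punctured torus, and $\bar\gamma$ and the curves of $B$ cut it into once-punctured annuli. Since $P_cT_{\gamma_0}=T_{\gamma_1}P_c$, conjugating $f$ lets us trade twists about $\gamma_0$ for twists about $\gamma_1$, or the reverse. Let $j$ be the sum of all the exponents of $\psi$. The action on homology shows that $m$ divides $j$.

Suppose $j\ne0$. Arrange that there is no twisting about $\gamma_0$. Then $p$ and the neighboring puncture $q$ on that side lie in an annulus on which $\psi$ is the identity. Let $\alpha$ be a loop based at $q$ that goes around this annulus and meets $c$ only at $p$. Cut along $\alpha$ and forget the remaining punctures. The arcs $c$ and $\psi^kc$ now cross an annulus and differ by $kj$ full twists, so $i_k\ge k|j|-1$. As $|j|\ge3$, this contradicts Proposition \ref{prop:push}.

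Suppose $j=0$. Then $B$ is not empty, since otherwise $f$ is conjugate to $P_c$. Choose $b\in B$, with exponent $k\ne 0$, and forget all punctures except $p$ and the two adjacent to $b$. After trading twists, $f$ becomes $P_cT_b^kT_{b'}^{-k}$, where $b$ and $b'$ cobound a once-punctured annulus. This is $\beta_{\pm k}$, so $h(f)\ge\log\lambda_0$ by Theorem \ref{thm:upper}, a contradiction.
\end{proof}

\section{The Lower Bound}\label{sec:rest}

\begin{prop}\label{prop:disk}
For every puncture $p$, the curve $\bar\gamma$ is essential in $S^p$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:disk}]
Otherwise $\gamma_k$ bounds a neighborhood of an arc $\sigma_k$ from $p$ to another puncture. For $k\ne0$ we have $i(\gamma_0,\gamma_k)=4+4\,i(\sigma_0,\sigma_k)$. By Lemma \ref{lem:four}, the arcs $\sigma_0,\sigma_1,\sigma_2$ are disjoint, and form a theta graph in $S_g$.

The cycles $x=\sigma_1-\sigma_0$ and $y=\sigma_2-\sigma_1=fx$ are congruent mod $m$, so $\langle x,y\rangle\ne\pm1$. Hence a neighborhood of the graph is a pair of pants, with $x$ and $y$ as coherently oriented boundary components. By Lemma \ref{lem:homology}(b) they bound distinct complementary regions $U$ and $U'$, and $f(U)=U'$. Since $\sigma_0\ne\sigma_1$, the region $U$ has a puncture or positive genus. This contradicts Lemma \ref{lem:homology}(a).
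\end{proof}

So for every $p$, the curve $\bar\gamma$ is essential and crosses a twist curve of $\tau_p$. Writing $\tau_p=\prod T_b^{n_b}$, Theorem \ref{thm:twist} gives
\begin{equation}\label{eq:moved}
i(\bar\gamma_0,\bar\gamma_2)\ \ge\ \sum_b(2|n_b|-1)\,i(\bar\gamma,b)^2\ >\ 0 .
\end{equation}
Call $p$ {\bf tame} if $i(\bar\gamma_0,\bar\gamma_2)=2$ in $S^p$.

\begin{lemma}\label{lem:tame}
Let $p$ be tame. In $S^p$, the curves $\bar\gamma_0$ and $\bar\gamma_1$ are disjoint, nonseparating and homologous in $S_g$. The faces of $\bar\gamma_0\cup\bar\gamma_2$ are an annulus and two subsurfaces $W,W'$, each with connected boundary. Apart from two curves $b,b'$ with exponents $1$ and $-1$, the twist curves of $\tau_p$ lie in $W\cup W'$. The multitwist $\tau_p$ fixes $\partial W$ and $\partial W'$, and $b,b'$ become isotopic if $W$ is replaced by a disk.
\end{lemma}

\begin{proof}
By \eqref{eq:moved}, $\bar\gamma$ crosses one or two twist curves, once each, and their exponents are $\pm1$. The sum of these exponents is $\pm\langle f\gamma,\gamma\rangle$, which is divisible by $m$. So there are two curves $b,b'$, with opposite exponents. Suitably oriented, they satisfy $[b]-[b']=[f\gamma]-[\gamma]\equiv0$, so they are homologous by Lemma \ref{lem:homology}(c).

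A neighborhood of $\bar\gamma\cup b\cup b'$ is therefore a twice-holed torus whose boundary curves bound disjoint subsurfaces $W$ and $W'$. These contain the other twist curves. On the twice-holed torus, $T_bT_{b'}^{-1}$ pushes one hole once around a loop that crosses $\bar\gamma$ once. Pushing once moves $\bar\gamma$ off itself. Pushing twice produces two crossings, a bigon around each hole, and an annulus.
\end{proof}

Once there is a tame puncture, all the $\gamma_k$ are homologous in $S_g$. Then $\gamma_k-\gamma_j$ is the boundary of an integer $2$-chain $u_{jk}$. We regard it as a function on the faces, defined up to a constant. We call $u=u_{02}=u_{01}+u_{12}$ the {\bf level}. For punctures $x$ and $y$, the difference $u_{j,j+1}(x)-u_{j,j+1}(y)$ does not depend on $j$, because $f$ fixes both. So {\em the levels of any two punctures differ by an even number}. In Lemma \ref{lem:tame}, up to sign and a constant, $W$, the annulus and $W'$ have levels $2$, $1$ and $0$.

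\begin{lemma}\label{lem:level}
Let $p$ be tame. Let $\sigma$ be a curve in $S$, disjoint from $\gamma_0\cup\gamma_2$, such that $\bar\sigma$ is essential in $S^p$ and fixed by $\tau_p$. Then $u(\sigma)=u(p)$.
\end{lemma}

\begin{proof}
We work in $T_{\bar\sigma}$, which has no $\gamma_j$ as a vertex. Let $\nu$ be the vertex of the axis of $f$ nearest to $\sigma$. The subtree $T(\gamma_j)$ contains $f^{j-2}\sigma$ and $f^j\sigma$, and hence the geodesic between them. This geodesic includes the segment $[f^{j-2}\nu,f^j\nu]$ of the axis.

If $\sigma\ne\nu$, then the first edge from $\sigma$ toward $\nu$ lies in $T(\gamma_0)\cap T(\gamma_2)$. Its annulus joins $\sigma$ to $p$ within a face, so $u(\sigma)=u(p)$.

If $\sigma=\nu$, then the edge of the axis arriving at $\nu$ lies in $T(\gamma_0)\cap T(\gamma_1)$, and the edge leaving $\nu$ lies in $T(\gamma_1)\cap T(\gamma_2)$. So $u_{01}(\sigma)=u_{01}(p)$ and $u_{12}(\sigma)=u_{12}(p)$. Add these.
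\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition \ref{prop:closed}, our counterexample has punctures. By \eqref{eq:moved} and Lemma \ref{lem:four}, $i(\gamma_0,\gamma_2)$ is $2$ or $4$.

\medskip\noindent{\em Case 1: $i(\gamma_0,\gamma_2)=2$.}
Every puncture $p$ is tame, and the faces in $S^p$ are those of Lemma \ref{lem:tame}. One of $W,W'$ does not contain $p$; let $\sigma$ be its boundary. This face is not a disk. It is not a once-punctured disk either, or filling in that puncture would violate \eqref{eq:moved}. So $\bar\sigma$ is essential and fixed by $\tau_p$. But $p$ lies in a face of a different level, contradicting Lemma \ref{lem:level}.

\medskip\noindent{\em Case 2: $i(\gamma_0,\gamma_2)=4$.}
Let the two peripheral bicorns of Lemma \ref{lem:four} go around punctures $p$ and $q$. When $p$ is filled in, the two corners of its bicorn lie on the same pair of lifts in the universal cover, and their signs cancel. So filling in $p$ or $q$ leaves intersection number at most $2$, and filling in both leaves $0$. By \eqref{eq:moved}, $p\ne q$ and both are tame.

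We first find the faces. There is a bigon face $D_p$ whose only puncture is $p$, and removing it gives the configuration of Lemma \ref{lem:tame} in $S^p$. That configuration is not in minimal position once $q$ is filled in. So we may assume that $W$ is a bigon $D_q$ whose only puncture is $q$, at level $2$.

We recover $\gamma_0\cup\gamma_2$ by a finger move along an arc $\rho$ in one face, placing $p$ in the new bigon. The level of the new bigon has the same parity as the level of that face. Hence $\rho$ does not lie in the annulus. Nor does it lie in $W$, since that would create an empty bigon. So $\rho\subset W'$. The faces in $S$ are therefore:
\begin{itemize}
\item the once-punctured bigons $D_p$ and $D_q$, at level $2$;
\item an annulus $A$, at level $1$;
\item the one or two components of $V=W'\setminus\rho$, at level $0$.
\end{itemize}
Here $V$ has two boundary components, and no component of $V$ is a disk.

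Let $d$ be the core of $A$. Choose disjoint simple loops $c_p$ and $c_q$, each crossing $A$ once, which cross $D_p$ and $D_q$ respectively from side to side. With $p$ and $q$ filled in, the complement of $V$ is a regular neighborhood of $d\cup c_p\cup c_q$. Let $\tau$ be the multitwist that $f$ induces on this filled surface.

Filling in $q$ cancels the two special twists of $\tau_p$. Its other twist curves lie in $W'$, remain essential and distinct, and are the twist curves of $\tau$. They can thus be isotoped off $d$ and $c_q$. Exchanging $p$ and $q$, they can also be isotoped off $c_p$. The three curves $d,c_p,c_q$ are distinct and in minimal position, so the twist curves of $\tau$ lie in $V$. It follows that $\tau_p$ fixes each component $\sigma$ of $\partial V$. As $u(\sigma)\ne u(p)$, Lemma \ref{lem:level} forces $\sigma$ to be peripheral.

Therefore $V$ consists of two once-punctured bigons, with punctures $r$ and $r'$. The surface $S$ is a torus with four punctures, and $\tau$ is trivial. All four punctures are tame, and the picture is symmetric between $\{p,q\}$ and $\{r,r'\}$. So $f$ also becomes trivial when $r$ and $r'$ are filled in.

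We claim that $\gamma_0$ and $\gamma_1$ are disjoint. They become so when any one puncture is filled in. If they cross, then each of the four punctures lies in its own bigon face. On a torus the number of disk faces, punctured or not, equals the number of crossings, which is at most $4$. So there are four crossings, and these bigons are the only disk faces. Removing the bigon at $p$ leaves two crossings, and every disk face still contains a puncture other than $p$. Then $i(\bar\gamma_0,\bar\gamma_1)=2$ in $S^p$, contradicting Lemma \ref{lem:tame}.

Thus $\gamma_1$ misses $\gamma_0\cup\gamma_2$, so $\gamma_1=d$. Take $c_p$ and $c_q$ to pass through $p$ and $q$. With the appropriate orientations, the multitwist $f_0=P_{c_p}P_{c_q}$ takes $\gamma_0$ to $d$ and $d$ to $\gamma_2$. Like $f$, it becomes trivial when $\{p,q\}$ or $\{r,r'\}$ is filled in.

The class $f_0^{-1}f$ fixes $\gamma_0$ and $\gamma_1$, which cut $S$ into two twice-punctured annuli. Filling in the punctures of either annulus shows that it is trivial on the other, and that the exponents of the boundary twists sum to zero. So for some $j$,
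\[f=f_0\,T_{\gamma_0}^{\,j}T_{\gamma_1}^{-j}=T_{\gamma_1}^{\,j}\,f_0\,T_{\gamma_1}^{-j}.\]
This is a multitwist, whereas $f$ is pseudo-Anosov.

\medskip
Both cases are impossible, which proves the lower bound. The equalities follow from the examples of Section \ref{sec:upper}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dynamics}]
Puncture at the two fixed points to get a class in $\PB_2(S_g)$. Suppose it is a multitwist. Forgetting one point leaves a multitwist that is a point push. Such a class is trivial, or is a power of $T_aT_{a'}^{-1}$ for twist curves $a,a'$ cobounding an annulus around the remaining point. So each trajectory is homotopic to a power of a twist curve, and the two have intersection number zero. The bound now follows from the Main Theorem. For equality, take a representative of least entropy for the braid of Section \ref{sec:upper}.
\end{proof}

\appendix

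\section{Multitwists and Intersection Numbers}

The following is a variant of the twisting inequality in \cite{ivanov}, for the intersection of a curve or arc with its own image.

\begin{thm}\label{thm:twist}
Let $X$ be a hyperbolic surface, possibly with closed geodesic boundary. Let $\psi=\prod_{b\in B}T_b^{n_b}$, where the curves of $B$ are disjoint, distinct and not boundary parallel, and all $n_b\ne0$. Let $c$ be a curve, or a simple arc joining two different boundary components, and put $k_b=i(c,b)$. Then
\[i(c,\psi c)\ge\sum_{b\in B}(|n_b|-1)k_b^2 .\]
If $c$ is an arc and some $k_b\ge2$, then also $i(c,\psi c)\ge2$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
By a {\bf line} we mean a lift to the universal cover of a curve of $B$ or of a boundary component. Fix $b$ with $k=k_b>0$, put $n=|n_b|$, and fix a line $L$ over $b$. Number the lifts of $c$ that cross $L$ by $i\in\Z$, in order, so that the stabilizer of $L$ is generated by $i\mapsto i+k$.

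Let $L_i^-$ and $L_i^+$ be the first lines met by the $i$th lift on the two sides of $L$. The lines adjacent to $L$ on each side are linearly ordered. Since $c$ is simple, $L_i^\pm$ is nondecreasing in $i$, and $L_i^\pm<L_{i+k}^\pm$. After reversing the numbering if necessary, the lifts of $\psi c$ that cross $L$ run from $L_i^-$ to $L_{i+nk}^+$.

If $L_i^-<L_j^-$ and $L_j^+<L_{i+nk}^+$, then the $i$th lift of $\psi c$ must cross the $j$th lift of $c$. These two lifts have no line in common except $L$. So such pairs $(i,j)$, counted modulo the stabilizer of $L$ and summed over $b$, bound $i(c,\psi c)$ from below.

Up to the stabilizer, there are $k(nk-1)$ pairs with $i<j<i+nk$. We must discard those with $L_i^-=L_j^-$ or $L_j^+=L_{i+nk}^+$. Call two distinct points of $c\cap b$ {\bf parallel} on a side of $b$ if they have lifts on $L$ that lead to the same adjacent line on that side. Each unordered pair of points accounts for at most one discarded $(i,j)$ per side, and only when it is parallel on that side. Let $D_b$ count the choices of a pair and a side on which it is not parallel. At least
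\[k(nk-1)-\big(k(k-1)-D_b\big)=(n-1)k^2+D_b\]
pairs remain. This proves the first statement.

For the second it suffices to show that $\sum D_b\ge2$. Start with two points of $c\cap b$ and a side of $b$. As long as the pair is parallel, follow both segments of $c$ to the next curve of $B$, cross it, and repeat. Both points move monotonically along $c$ and remain distinct. An end segment of $c$ is parallel to no other segment, because the ends of $c$ lie on different boundary components. So the process stops at a pair and a side that are not parallel.

Starting from the other side of $b$ gives a second such pair and side. It differs from the first, because the process is reversible and cannot turn back on itself. Turning back would require a segment parallel to its own reverse, and hence a deck transformation exchanging two lines.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALM} I. Agol, C. J. Leininger and D. Margalit, \emph{Pseudo-Anosov stretch factors and homology of mapping tori}, J. Lond. Math. Soc. 93 (2016), 664--682.

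\bibitem{CM} A. Chor and M. Meiwes, \emph{Hofer's geometry and topological entropy}, arXiv:2112.04955.

\bibitem{dowdall} S. Dowdall, \emph{Dilatation versus self-intersection number for point-pushing pseudo-Anosov homeomorphisms}, J. Topol. 4 (2011), 942--984.

\bibitem{FLM} B. Farb, C. J. Leininger and D. Margalit, \emph{The lower central series and pseudo-Anosov dilatations}, Amer. J. Math. 130 (2008), 799--827.

\bibitem{FM} B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Thurston's Work on Surfaces}, Princeton University Press, 2012.

\bibitem{HMU} P. Hubert, L. Marchese and C. Ulcigrai, \emph{Lagrange spectra in Teichm\"uller dynamics via renormalization}, Geom. Funct. Anal. 25 (2015), 180--255.

\bibitem{ivanov} N. V. Ivanov, \emph{Subgroups of Teichm\"uller Modular Groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

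\bibitem{KLS} A. E. Kent, C. J. Leininger and S. Schleimer, \emph{Trees and mapping class groups}, J. Reine Angew. Math. 637 (2009), 1--21.

\bibitem{LM} J. Lanier and D. Margalit, \emph{Normal generators for mapping class groups are abundant}, Comment. Math. Helv. 97 (2022), 1--59.

\bibitem{LCT} P. Le Calvez and F. A. Tal, \emph{Forcing theory for transverse trajectories of surface homeomorphisms}, Invent. Math. 212 (2018), 619--729.

\bibitem{LlM} J. Llibre and R. S. MacKay, \emph{Rotation vectors and entropy for homeomorphisms of the torus isotopic to the identity}, Ergodic Theory Dynam. Systems 11 (1991), 115--128.

\bibitem{loving} M. Loving, with an appendix by M. Loving and H. Parlier, \emph{Least dilatation of pure surface braids}, arXiv:1801.10564.

\bibitem{penner} R. C. Penner, \emph{Bounds on least dilatations}, Proc. Amer. Math. Soc. 113 (1991), 443--450.

\bibitem{song} W. T. Song, \emph{Upper and lower bounds for the minimal positive entropy of pure braids}, Bull. Lond. Math. Soc. 37 (2005), 224--229.

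\end{thebibliography}

\end{document}
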